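\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\bar{\alpha}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp minimax and sharp adaptive tests for large covariance matrices:\\
every smoothness and every sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether the coordinates of a $p$-dimensional Gaussian vector are uncorrelated, from $n$ independent copies. Under the alternative the covariance matrix lies in an ellipsoid of smoothness $\alpha$ and radius $L$, and is separated from the identity in Frobenius norm. Butucea and Zgheib found the sharp asymptotics of this problem for $\alpha>1$, $n=o(p^{2\alpha})$ and $p=o(n^{4\alpha-1})$.

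We remove all three conditions. For every $\alpha>0$ and every sample size $n\ge1$, bounded or not, the minimax total error is $2\Phi(-u/2)+o(1)$ as $p\to\infty$, where $u$ is the value of an explicit quadratic program. The sharp separation rate is $(C(\alpha,L)\,n(n+1)p)^{-\alpha/(4\alpha+1)}$ when $n\ll p^{2\alpha}$, and $n^{-1/2}$ when $n\gg p^{2\alpha}$. The lower bound also shows that the test of Cai and Ma is sharp minimax whatever the behaviour of $p/n$.

When $\alpha$ is only known to lie in $[\ua,\oa]\subset(0,\infty)$ and $n\ll p^{2\oa}$, the minimax total error becomes $\Phi(\sqrt{2\ln\ln(p^{2\oa}/n)}-u)+o(1)$. This proves the optimality of the adaptive rate conjectured by Butucea and Zgheib, and gives its exact constant. For $n\gg p^{2\oa}$ adaptation costs nothing.
\end{abstract}

\noindent{\bf Mathematics Subject Classifications:} 62G10, 62H15, 62G20

\smallskip
\noindent{\bf Key Words:} adaptive test, covariance matrix, high-dimensional data, minimax separation rate, random band matrix, sharp asymptotics, Wiener chaos

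\section{Introduction}

In genomics, finance and signal processing one often has to decide whether a long list of variables is correlated, using few observations. If the variables have a natural order, correlations are expected to decay away from the diagonal, and a good test should exploit this.

Let $X_1,\dots,X_n$ be independent $\mathcal N_p(0,\Sigma)$ vectors, where $\Sigma=[\sigma_{ij}]$ is a correlation matrix, that is, $\Sigma\ge0$ and $\sigma_{ii}=1$. For $\alpha,L>0$ and $0<\varphi^2\le L$, we test $H_0:\Sigma=I$ against $H_1:\Sigma\in Q(\alpha,L,\varphi)$. Here $Q(\alpha,L,\varphi)$ is the set of correlation matrices such that
\[
\frac1p\sum_{i<j}|i-j|^{2\alpha}\sigma_{ij}^2\le L
\qquad\text{and}\qquad
\frac1p\sum_{i<j}\sigma_{ij}^2\ge\varphi^2 .
\]
Limits are taken as $p\to\infty$. Unless stated otherwise, $n=n(p)\ge1$ is an arbitrary sequence.

High-dimensional tests of $H_0$ have been built from the likelihood ratio \cite{BJYZ} and from estimators of $\|\Sigma-I\|_F^2$ \cite{LW,CZZ}. Without the ellipsoid constraint, Cai and Ma \cite{CM} showed that the minimax rate in Frobenius norm is $\sqrt{p/n}$ when $p/n$ is bounded. For $p/n$ converging to a positive constant, Hansen, Ploberger and Tong \cite{HPT} recently proved that the Frobenius test is asymptotically Bayes optimal against a Gaussian orthogonal ensemble of alternatives.

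The class $Q(\alpha,L,\varphi)$ was introduced by Butucea and Zgheib \cite{BZ}, whose paper is the closest to this one. They proposed an optimally weighted U-statistic and obtained Gaussian upper bounds for its errors when $\alpha>1/2$, $n\to\infty$ and $n=o(p^{2\alpha})$. Their matching lower bound requires in addition $\alpha>1$ and $p=o(n^{4\alpha-1})$. For the rate alone, they have lower bounds when $\alpha>3/2$ and, in \cite{BZmiss}, when $\alpha>1/2$ and $p=o(n^{4\alpha-1})$. They also built adaptive tests that lose a factor $\sqrt{\ln\ln(n\sqrt p)}$, and conjectured in \cite{BZ} that this loss cannot be avoided. Toeplitz matrices are studied in \cite{BZtoep}.

\bigskip

A test is a measurable function $\psi$ of the data with values in $[0,1]$. Its type I error is $\eta(\psi)=\E_I\psi$, and its maximal type II error over a set $Q$ is $\beta(\psi,Q)=\sup_{\Sigma\in Q}\E_\Sigma(1-\psi)$, with $\sup\emptyset=0$. For $\omega\in(0,1)$ put
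\[
\gamma(Q)=\inf_\psi\{\eta(\psi)+\beta(\psi,Q)\},\qquad
\beta_\omega(Q)=\inf_{\psi:\ \eta(\psi)\le\omega}\beta(\psi,Q).
\]
A sequence $\widetilde\varphi$ is a minimax separation rate if $\gamma\to1$ when $\varphi/\widetilde\varphi\to0$ and $\gamma\to0$ when $\varphi/\widetilde\varphi\to\infty$. We write $\Phi$ for the standard Gaussian distribution function and $z_{1-\omega}=\Phi^{-1}(1-\omega)$.

\bigskip

Let $\nu=\sqrt{n(n+1)/2}$ and define
\begin{equation}\label{u}
u=u(\varphi)=\nu\,\min\Big\{\Big(\sum_{i<j}x_{ij}^2\Big)^{1/2}:\ x_{ij}\ge0,\ \sum_{i<j}x_{ij}\ge p\varphi^2,\ \sum_{i<j}|i-j|^{2\alpha}x_{ij}\le pL\Big\}.
\end{equation}
Our main result (Theorem~\ref{th:main}) is that
\[
\beta_\omega(Q(\alpha,L,\varphi))=\Phi(z_{1-\omega}-u)+o(1),\qquad
\gamma(Q(\alpha,L,\varphi))=2\Phi(-u/2)+o(1)
\]
for all $\alpha,L>0$, with no condition on $n$ or $\varphi$. Even a single observation is covered. Our second result (Theorem~\ref{th:adapt}) gives the exact price of not knowing $\alpha$ and $L$.

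The optimal weights, the random sign prior and the determinant formula for its second moment come from \cite{BZ}, which follows the approach of Ermakov \cite{Er} and Ingster and Suslina \cite{IS} to Gaussian signal detection. We analyse them differently. For the upper bound we couple the statistic under any alternative with its null version. For the lower bound we do not expand the likelihood ratio. Instead we compute its second moment precisely, by counting walks and by convex concentration. That such a computation, together with the asymptotic normality of a statistic, identifies a likelihood ratio is a known principle; see Banerjee and Ma \cite{BM}.

Three things are not treated: bounded $p$, the exact adaptive constant in the window $n\asymp p^{2\oa}$, and the exact constant for testing $\Sigma^{-1}$. In the last two cases we obtain the rate.

\bigskip

Section~\ref{sec:test} defines the test and bounds its errors. Section~\ref{sec:opt} establishes its optimality. Section~\ref{sec:inv} deals with the inverse of the covariance matrix and Section~\ref{sec:adapt} with adaptation. The theorems are proved in Section~\ref{sec:proofs} and the auxiliary results in the Appendix.

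\section{Test procedure and sharp upper bounds}\label{sec:test}

We write $\Delta=\Sigma-I$, and $\Delta_J$ for its principal submatrix indexed by $J$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The letters $c,C$ denote positive constants that may change from line to line. They are free of $n,p,\varphi,\Sigma$ and are uniform for $(\alpha,L)$ in compact subsets of $(0,\infty)^2$. The same holds for the constants implied by $\asymp$.

\subsection{The statistic and its Gaussian approximation}

A \emph{weight matrix} is a symmetric matrix $w$ with $w_{ii}=0$, $w_{ij}\ge0$ and $\sum_{i<j}w_{ij}^2=1$. With $W_{ij}=\sum_{k=1}^nX_{ki}X_{kj}$, let
\begin{equation}\label{S}
S_w=\frac1{2\nu}\sum_{i<j}w_{ij}Y_{ij},\qquad Y_{ij}=W_{ij}^2-W_{ii}-W_{jj}+n .
\end{equation}
Equivalently,
\[
Y_{ij}=\sum_{k\ne l}X_{ki}X_{kj}X_{li}X_{lj}+\sum_k(X_{ki}^2-1)(X_{kj}^2-1).
\]
The statistic of \cite{BZ} uses only the first sum. The second is needed for sharpness when $n$ is bounded. Under $H_0$ the $Y_{ij}$ are centered and uncorrelated, with variance $2n(n-1)+4n=4\nu^2$. In general $\E_\Sigma Y_{ij}=n(n+1)\sigma_{ij}^2$. Hence
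\begin{equation}\label{mean}
\Cov_I(S_w,S_{w'})=\sum_{i<j}w_{ij}w'_{ij},\qquad
\E_\Sigma S_w=\nu\sum_{i<j}w_{ij}\sigma_{ij}^2 .
\end{equation}

For an integer $1\le m\le p$, we call $w$ \emph{$m$-regular} if
\[
w_{ij}=0\ \text{ for }|i-j|>m,\qquad \max_{i,j}w_{ij}\le B/\sqrt{pm}.
\]
Here $B\ge2$ is a fixed constant, large enough for Lemma~\ref{lem:opt}(a) below. Our error terms are expressed through
\[
\eps_m=\frac1n\sqrt{\frac mp}+p^{-1/3},\qquad
\mu_m(\Sigma)=\frac{n\|\Delta\|_F^2}{\sqrt{pm}} .
\]

We now solve \eqref{u}. For $T\in[2,\infty]$ let $a_k=(1-(k/T)^{2\alpha})_+$ and $m=\min(\lfloor T\rfloor,p)$, and put
\[
A_j=\sum_{k=1}^{p-1}(p-k)a_k^j\quad(j=1,2),\qquad
r(T)=\frac1{A_1}\sum_{k=1}^{p-1}(p-k)k^{2\alpha}a_k,\qquad
w^{\alpha,T}_{ij}=\frac{a_{|i-j|}}{\sqrt{A_2}}\quad(i\ne j).
\]
The function $r$ is continuous on $[2,\infty]$ and $r(2)=1$. Given $\varphi$, take $T=\infty$ if $L/\varphi^2\ge r(\infty)$. Otherwise let $T$ be the smallest solution of $r(T)=L/\varphi^2$. We write $w^*$ for the resulting $w^{\alpha,T}$.

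\begin{lemma}\label{lem:opt}
(a) For every $T\in[2,\infty]$ we have $A_1\asymp A_2\asymp pm$ and $r(T)\asymp m^{2\alpha}$. In particular $w^{\alpha,T}$ is $m$-regular.

(b) For $T$ chosen as above, $u=\nu p\varphi^2\sqrt{A_2}/A_1$, and the minimum in \eqref{u} is attained at $x^*=(u/\nu)w^*$. Every $\Sigma\in Q(\alpha,L,\varphi)$ satisfies
$\E_\Sigma S_{w^*}\ge\max\{u,\,c\mu_m(\Sigma)\}$.

(c) The function $u$ is continuous and strictly increasing on $(0,\sqrt L)$, and
\begin{equation}\label{order}
u\asymp n\varphi^2\sqrt{p/m},\qquad
m\asymp\min\{p,\varphi^{-1/\alpha}\}\asymp\min\big\{p,(n^2p/u^2)^{1/(4\alpha+1)}\big\}.
\end{equation}

(d) If $\varphi\to0$ and $p\varphi^{1/\alpha}\to\infty$, then
\[
u^2\sim C(\alpha,L)\,n(n+1)p\,\varphi^{4+1/\alpha},\qquad
C(\alpha,L)=\frac{2\alpha+1}{(4\alpha+1)^{1+1/(2\alpha)}}\,L^{-1/(2\alpha)} .
\]
If $p\varphi^{1/\alpha}\to0$, then eventually $T=\infty$ and $u^2=n(n+1)\varphi^4p/(p-1)$.
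\end{lemma}

By (c), for $0<v\le\ln p$ and large $p$, the equation $u(\varphi)=v$ has a unique solution $\varphi_v=\varphi_v(\alpha,L)$ in $(0,\sqrt L)$. Also, if $u$ is bounded away from zero, then $m/(n^2p)\le C(n^2p)^{-4\alpha/(4\alpha+1)}$. Therefore, for large $p$,
\begin{equation}\label{epssmall}
\eps_m\le p^{-c}\quad\text{for every }n\ge1 .
\end{equation}
This is why no assumption on $n$ will be needed.

\begin{proposition}\label{prop:null}
Let $w$ be $m$-regular, $w'$ be $m'$-regular and $\eps=\max(\eps_m,\eps_{m'})$. Let $N,N'$ be jointly Gaussian standard variables with correlation $\sum_{i<j}w_{ij}w'_{ij}$. Then
\[
\sup_t|\P_I(S_w\le t)-\Phi(t)|\le C\eps_m,\qquad
|\E_If(S_w,S_{w'})-\E f(N,N')|\le C\eps\,\|\nabla^2f\|_\infty
\]
for every $f\in C^2(\R^2)$ with bounded second derivatives.
\end{proposition}

Under an alternative, the data matrix can be written $X=Z\Sigma^{1/2}$, where $Z$ is an $n\times p$ matrix of independent standard Gaussian variables. The next result compares $S_w(X)$ with $S_w(Z)$. It assumes no decay of the entries of $\Sigma$.

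\begin{proposition}\label{prop:couple}
Let $w$ be $m$-regular and let $\Sigma$ be any correlation matrix. Let $\zeta$ be the maximum of $\|\Delta_J\|_F^2$ over the intervals $J\subset\{1,\dots,p\}$ with $|J|\le2m$. Then
\[
S_w(X)=\E_\Sigma S_w+S_w(Z)+\mathcal R,\qquad
\E\mathcal R^2\le C\mu_m(\Sigma)\Big(\eps_m+\frac{\zeta}{\sqrt{pm}}\Big).
\]
\end{proposition}

\subsection{Upper bounds for the two types of error}

When $n$ is small, the term $\zeta$ must be controlled separately. We do this with an additional test of vanishing level, in the spirit of power enhancement \cite{FLY}. For an interval $J$ with $|J|\ge2$, let $V_J$ be the statistic \eqref{S} with weights $\binom{|J|}2^{-1/2}$ on the pairs inside $J$ and $0$ elsewhere. Put
\[
\psi_0=\one\big(\max_J|V_J|>\ln^3p\big),\qquad
\psi^*(t)=\max\{\psi_0,\ \one(S_{w^*}>t)\}.
\]

\begin{theorem}\label{th:upper}
Let $\alpha,L>0$ and suppose that $u\asymp1$. Then, uniformly in $t\in\R$,
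\[
\eta(\psi^*(t))=1-\Phi(t)+o(1),\qquad
\beta(\psi^*(t),Q(\alpha,L,\varphi))\le\Phi(t-u)+o(1).
\]
If $n\to\infty$, the same holds for the test $\one(S_{w^*}>t)$ alone.
\end{theorem}

\section{Asymptotic optimality}\label{sec:opt}

The next theorem shows that these bounds cannot be improved.

\begin{theorem}\label{th:main}
Let $\alpha,L>0$ and $\omega\in(0,1)$. As $p\to\infty$, uniformly over $n\ge1$ and $0<\varphi^2\le L$,
\[
\beta_\omega(Q(\alpha,L,\varphi))=\Phi(z_{1-\omega}-u)+o(1),\qquad
\gamma(Q(\alpha,L,\varphi))=2\Phi(-u/2)+o(1).
\]
\end{theorem}

By Lemma~\ref{lem:opt}, the sharp separation rate $\widetilde\varphi=\varphi_1$ is always of order $\min\{(n^2p)^{-\alpha/(4\alpha+1)},n^{-1/2}\}$, and
\[
\widetilde\varphi\sim
\begin{cases}
\big(C(\alpha,L)\,n(n+1)p\big)^{-\alpha/(4\alpha+1)}&\text{if }n/p^{2\alpha}\to0,\\
n^{-1/2}&\text{if }n/p^{2\alpha}\to\infty .
\end{cases}
\]
In between, it is given by the formula in Lemma~\ref{lem:opt}(b).

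The lower bound uses the following prior. Let $w$ be $m$-regular and $v>0$. Set
\[
s_{ij}^2=\frac{v\,w_{ij}}\nu,\qquad
s^2=\frac{Bv}{\nu\sqrt{pm}},\qquad
\ell=\lceil10\ln(np)\rceil,\qquad
\delta^2=9C_0s^2(m+\ell),
\]
where $C_0$ is the absolute constant of Lemma~\ref{lem:walk} in the Appendix. Then $0\le s_{ij}\le s$ and
\begin{equation}\label{delta}
ns^2\sqrt{pm}\le Cv,\qquad \delta^2\le Cv\eps_m .
\end{equation}
Let $d\le pm$ be the number of pairs $i<j$ with $j-i\le m$. For $x\in\R^d$, let $\Delta_x$ be the symmetric matrix with entries $x_{ij}s_{ij}$ on these pairs and zero elsewhere. Let $\pi$ be the uniform law on the sign vectors $\xi\in\{-1,1\}^d$ with $\|\Delta_\xi\|\le\delta$, and put
\[
\Lambda=\int\frac{d\P_{I+\Delta_\xi}}{d\P_I}\,d\pi(\xi).
\]

\begin{proposition}\label{prop:second}
There is $c_0>0$ such that, if $(1+v)^3\eps_m\le c_0$, then $\delta\le1/2$, the law $\pi$ is well defined, and
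\[
\E_I\Lambda^2\le e^{v^2}\big(1+C(1+v)^3\eps_m\big).
\]
\end{proposition}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
\[
G(x)=e^{vx-v^2/2},\qquad g_t(x)=G(x)\,\chi\big((1+v)(x-t)\big).
\]

\begin{proposition}\label{prop:lan}
Suppose that $\eps\to0$ and $v^2=o(\ln(1/\eps))$. Let $t_0=\{(1+v)^2\ln(1/\eps)\}^{1/4}$, so that $t_0/(1+v)\to\infty$. Then, uniformly over all $m$ with $\eps_m\le\eps$ and all $m$-regular $w$,
\[
\E_I\big(\Lambda-g_{t_0}(S_w)\big)^2\to0 .
\]
\end{proposition}

The ellipsoid plays no role in these two propositions, so they also apply to the problem of \cite{CM}. For $b>0$, let $\Theta(b)$ be the set of all covariance matrices with $\|\Sigma-I\|_F\ge b\sqrt{p/n}$. Theorem~2 of \cite{CM} gives a test of asymptotic level $\omega$ whose maximal type II error over $\Theta(b)$ tends to $\Phi(z_{1-\omega}-b^2/2)$ as $n,p\to\infty$.

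\begin{corollary}\label{cor:CM}
If $n,p\to\infty$, with no condition on $p/n$, then $\beta_\omega(\Theta(b))\to\Phi(z_{1-\omega}-b^2/2)$. Thus the test of Cai and Ma is sharp minimax.
\end{corollary}

When $p/n$ has a finite positive limit, this agrees with the Bayes power envelope found in \cite{HPT}.

\section{The inverse of the covariance matrix}\label{sec:inv}

Fix $\lambda\in(0,1)$. Let $Q^{\rm inv}(\varphi)$ be the set of correlation matrices that satisfy the ellipsoid constraint, $\Sigma\ge\lambda I$ and $\|\Sigma^{-1}-I\|_F^2\ge2p\varphi^2$. The rate for this alternative was obtained in \cite{BZ} for $\alpha>3/2$ and $n=o(p^{2\alpha})$. Their reduction now works in all cases.

\begin{corollary}
For all $\alpha,L>0$ and all $n\ge1$, $\widetilde\varphi$ is a minimax separation rate for $Q^{\rm inv}(\varphi)$.
\end{corollary}

\begin{proof}
We have $\lambda\|\Sigma^{-1}-I\|_F\le\|\Delta\|_F\le\|\Sigma\|\,\|\Sigma^{-1}-I\|_F$. Hence $Q^{\rm inv}(\varphi)\subset Q(\alpha,L,\lambda\varphi)$, and Theorem~\ref{th:main} gives $\gamma\to0$ when $\varphi/\widetilde\varphi\to\infty$.

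Now let $\varphi/\widetilde\varphi\to0$ and fix $v>0$. For large $p$ we have $\varphi_v\ge2\varphi$. The prior used for $Q(\alpha,L,\varphi_v)$ in the proof of Theorem~\ref{th:main} satisfies $\|\Delta_\xi\|\le\delta\to0$, so it is eventually supported by $Q^{\rm inv}(\varphi)$. Thus $\liminf\gamma\ge2\Phi(-v/2)$. Let $v\to0$.
\end{proof}

\section{Sharp adaptive testing}\label{sec:adapt}

Suppose we only know that $(\alpha,L)$ belongs to $\mathcal A=[\ua,\oa]\times[\underline L,\bar L]$, where $0<\ua<\oa<\infty$ and $0<\underline L\le\bar L<\infty$. For $0<v\le\ln p$ consider
\[
Q_v=\bigcup_{(\alpha,L)\in\mathcal A}Q\big(\alpha,L,\varphi_v(\alpha,L)\big).
\]
These sets decrease with $v$. For fixed $v$, each class in the union has the same asymptotic minimax error $2\Phi(-v/2)$.

When $n=o(p^{2\oa})$, put
\[
H=\ln(p^{2\oa}/n),\quad h=\sqrt{2\ln H},\quad
T_*=(n^2p)^{1/(4\oa+1)},\quad T^*=\min\{p,(n^2p)^{1/(4\ua+1)}\},
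\]
and $\bar T=T^*h^{1/\ua}$. Let $\mathcal W$ be the set of weights $w^{\alpha',T'}$ with
\[
\alpha'=\ua+ih^{-2},\quad 0\le i\le\lceil(\oa-\ua)h^2\rceil,\qquad
T'=T_*h^{-3}e^{j/h^2}\le e\bar T,\quad j\ge0,
\]
where $i,j$ are integers. The adaptive test is
\[
\psi_{ad}=\max\Big\{\psi_0,\ \one\Big(\max_{w\in\mathcal W}S_w>h+h^{-1/2}\Big)\Big\}.
\]

\begin{theorem}\label{th:adapt}
Let $v=v(p)\in(0,\ln p]$ and $\omega\in(0,1)$.

(a) If $n=o(p^{2\oa})$, then
\[
\gamma(Q_v)=\Phi(h-v)+o(1),\qquad \beta_\omega(Q_v)=(1-\omega)\Phi(h-v)+o(1).
\]
The test $\psi_{ad}$ satisfies $\eta(\psi_{ad})\to0$ and $\beta(\psi_{ad},Q_v)\le\Phi(h-v)+o(1)$.

(b) If $\liminf n/p^{2\oa}>0$, then $\gamma(Q_v)\to0$ if and only if $v\to\infty$. If $n/p^{2\oa}\to\infty$, then
\[
\gamma(Q_v)=2\Phi(-v/2)+o(1),\qquad \beta_\omega(Q_v)=\Phi(z_{1-\omega}-v)+o(1).
\]
\end{theorem}

For each $\alpha$ with $n=o(p^{2\alpha})$, the sharp adaptive rate is therefore
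\[
\varphi_h(\alpha,L)\sim\left(\frac{2\ln\ln(p^{2\oa}/n)}{C(\alpha,L)\,n(n+1)p}\right)^{\alpha/(4\alpha+1)} .
\]
Under the assumptions of the adaptation theorem in \cite{BZ}, we have $h^2\sim2\ln\ln(n\sqrt p)$, so their conjecture holds. In the Gaussian white noise model, the $\ln\ln$ loss was discovered by Spokoiny \cite{Sp}, and sharp results of the form (a) are due to Ingster and Suslina \cite[Chapter~7]{IS}. Our lower bound follows their method of averaging truncated likelihood ratios over many scales.

\section{Proofs}\label{sec:proofs}

Besides Wick products and the diagram formula (see \cite{Ja}), we use five published results. Their constants are absolute.

\begin{itemize}
\item[(F1)] \cite[Chapters 5 and 6]{NP}. Let $F_1,F_2$ lie in the fourth Wiener chaos, with unit variance and fourth cumulants at most $\kappa$. Let $(N,N')$ be centered Gaussian with the same covariance. Then $\sup_t|\P(F_1\le t)-\Phi(t)|\le C\sqrt\kappa$. Moreover $|\E f(F_1,F_2)-\E f(N,N')|\le C\sqrt\kappa\,\|\nabla^2f\|_\infty$ for $f\in C^2(\R^2)$.
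\item[(F2)] \cite[Theorem 6.7]{Ja}. If $F\ne0$ is a polynomial of degree at most $4$ in Gaussian variables, then $\P(|F|>t\|F\|_2)\le e^{-c\sqrt t}$ for $t\ge2$.
\item[(F3)] \cite{CW}. For the same $F$, $\P(|F|\le t\|F\|_2)\le Ct^{1/4}$ for $t>0$.
\item[(F4)] Talagrand's inequality \cite[Chapter 4]{Le}. Let $f$ be convex and $\Gamma$-Lipschitz on a Euclidean space, and let $\xi$ be a vector of independent uniform signs. Then $\Var f(\xi)\le C\Gamma^2$ and $\E e^{b(f(\xi)-\E f(\xi))}\le e^{Cb^2\Gamma^2}$ for $b>0$.
\item[(F5)] \cite[Section 4.4]{Ve}. Let $U$ be a symmetric $k\times k$ matrix with zero diagonal and independent uniform signs above it. Then $\P(\|U\|>C(\sqrt k+t))\le4e^{-t^2}$ for $t>0$.
\end{itemize}

Each $V_J$ has unit variance under $H_0$, so (F2) gives
\begin{equation}\label{scan}
\eta(\psi_0)\le p^2\exp(-c\ln^{3/2}p)\to0 .
\end{equation}
All our bounds on type II errors come from the following lemma.

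\begin{lemma}\label{lem:power}
Let $w$ be $m$-regular and $v\ge0$. Let $\Sigma$ be a correlation matrix with $\E_\Sigma S_w\ge\max\{v,c\mu_m(\Sigma)\}$. Then, for all $t\in\R$ and $p\ge3$,
\begin{align}
\P_\Sigma(S_w\le t,\ \psi_0=0)&\le\Phi(t-v)+C(1+v)^2\eps_m^{1/4}\ln p+C(\ln p)^{-1/4},\label{pow1}\\
\P_\Sigma(S_w\le t)&\le\Phi(t-v)+C(1+v)^2(\eps_m+1/n)^{1/4}.\label{pow2}
\end{align}
\end{lemma}

\begin{proof}
Put $\theta=\E_\Sigma S_w$. Suppose that the remainder in Proposition~\ref{prop:couple} satisfies $\E\mathcal R^2\le C\tau(1+\theta)^2$ for some $\tau\ge\eps_m$. We claim that
\begin{equation}\label{claim}
\P_\Sigma(S_w\le t)\le\Phi(t-v)+C(1+v)^2\tau^{1/4}.
\end{equation}
We may assume $\tau\le1$. Let $y=\tau^{1/4}+(\theta-v)/2$. Then $t-\theta+y\le t-v+\tau^{1/4}$ and $\theta\le v+2y$. By Proposition~\ref{prop:null} and Markov's inequality,
\[
\P_\Sigma(S_w\le t)\le\P(S_w(Z)\le t-\theta+y)+\frac{\E\mathcal R^2}{y^2}
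\le\Phi(t-v+\tau^{1/4})+C\eps_m+C\tau\frac{(1+v+2y)^2}{y^2}.
\]
Since $y\ge\tau^{1/4}$, this proves \eqref{claim}.

We always have $\zeta/\sqrt{pm}\le\mu_m(\Sigma)/n\le C\theta/n$. So we may take $\tau=\eps_m+1/n$, which gives \eqref{pow2}.

For \eqref{pow1} there are two cases. If $n\|\Delta_J\|_F^2\le|J|\ln^4p$ for all intervals $J$, then $\zeta/\sqrt{pm}\le2\eps_m\ln^4p$, and we take $\tau=\eps_m\ln^4p$. Otherwise, by \eqref{mean}, some interval satisfies
\[
(\E_\Sigma V_J^2)^{1/2}\ge\E_\Sigma V_J\ge\frac{n\|\Delta_J\|_F^2}{2|J|}>\frac12\ln^4p .
\]
Then (F3) gives $\P_\Sigma(\psi_0=0)\le\P_\Sigma(|V_J|\le\ln^3p)\le C(\ln p)^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By \eqref{epssmall}, $\eps_m\le p^{-c}$. The type I error is given by Proposition~\ref{prop:null} and \eqref{scan}. By Lemma~\ref{lem:opt}(b), Lemma~\ref{lem:power} applies with $w=w^*$ and $v=u$ to every $\Sigma\in Q(\alpha,L,\varphi)$.
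\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to consider sequences along which $u\to u_0\in[0,\infty]$.

Let $0<u_0<\infty$. Theorem~\ref{th:upper} gives the upper bounds. For $\gamma$ we take $t=u/2$. For $\beta_\omega$ we take $t=z_{1-\omega}+o(1)$, chosen so that the level is at most $\omega$.

For the lower bounds, use the prior of Section~\ref{sec:opt} with $w=w^*$ and $v=u$. Then $s_{ij}^2=x^*_{ij}$ and $\|\Delta_\xi\|\le1/2$, so $I+\Delta_\xi\in Q=Q(\alpha,L,\varphi)$ for every $\xi$ in the support of $\pi$. By \eqref{epssmall} and Propositions~\ref{prop:null} and \ref{prop:lan}, $\Lambda$ converges in law under $\P_I$ to $\exp(u_0N-u_0^2/2)$, where $N$ is standard Gaussian. Fix $z\in\R$ and let $a=\exp(u_0z-u_0^2/2)$. Every test satisfies
\[
\beta(\psi,Q)+a\,\eta(\psi)\ge\E_I[(1-\psi)\Lambda+a\psi]\ge\E_I\min(\Lambda,a),
\]
and the right-hand side tends to $\Phi(z-u_0)+a(1-\Phi(z))$. The choices $z=z_{1-\omega}$ and $z=u_0/2$ give the two lower bounds.

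If $u_0=\infty$, then $Q(\alpha,L,\varphi)\subset Q(\alpha,L,\varphi_v)$ eventually, for every fixed $v$, and we let $v\to\infty$. If $u_0=0$, the reverse inclusion holds and we let $v\to0$. In that case the constant test $\psi=\omega$ gives the upper bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CM}]
For the upper bound, use the test of \cite{CM} at level $\omega'<\omega$ and let $\omega'\uparrow\omega$. For the lower bound, take the constant weights $w_{ij}=\binom p2^{-1/2}$. They are $p$-regular, and $\eps_p=1/n+p^{-1/3}\to0$. Choose $v$ so that $\|\Delta_\xi\|_F^2=2\binom p2^{1/2}v/\nu$ equals $b^2p/n$. Then $v\to b^2/2$ and the prior is supported by $\Theta(b)$. We conclude as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adapt}]
\emph{Part (a).} By monotonicity in $v$ and a subsequence argument, we may assume that $v-h$ is bounded. Note that $H\to\infty$, $H\le2\oa\ln p$ and $p^c\le T_*\le p$. Moreover
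\[
\ln\frac{T^*}{T_*}=\min\Big\{\frac{2H}{4\oa+1},\ \Big(\frac1{4\ua+1}-\frac1{4\oa+1}\Big)\ln(n^2p)\Big\}\asymp H .
\]
For large $p$, every $m\le e\bar T$ satisfies $\eps_m\le\eps:=p^{-c}$, as in \eqref{epssmall}.

\emph{Type I error.} We have $|\mathcal W|\le Ch^4H$ and $H=e^{h^2/2}$. By Proposition~\ref{prop:null} and \eqref{scan},
\[
\eta(\psi_{ad})\le Ch^4H\big(e^{-(h+h^{-1/2})^2/2}+C\eps\big)+o(1)\le Ch^4e^{-\sqrt h}+o(1)\to0 .
\]

\emph{Type II error.} Fix $(\alpha,L)\in\mathcal A$, and let $T,m,w^*$ correspond to $\varphi_v(\alpha,L)$. By \eqref{order}, $cT_*h^{-2}\le m\le CT^*$, so $T\ge T_*h^{-3}$ for large $p$. We claim that $\mathcal W$ contains an $m'$-regular $w'=w^{\alpha',T'}$ with
\begin{equation}\label{dom}
m'\asymp m,\qquad w'_{ij}\ge(1-Ch^{-2})\,w^*_{ij}\quad\text{for all }i,j .
\end{equation}
Choose $\alpha'\in[\alpha,\alpha+h^{-2}]$ in the grid, and write $a'_k=(1-(k/T')^{2\alpha'})_+$.

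If $T\le\bar T$, choose $T'\in[T,Te^{1/h^2}]$ in the grid. Then $m\le m'\le2m$. The function $(\alpha,\ln T)\mapsto(1-(k/T)^{2\alpha})_+$ is nondecreasing in both arguments and Lipschitz uniformly in $k$. Hence $a_k\le a'_k\le a_k+Ch^{-2}\one(k\le2m)$. Since $A_2\asymp pm$, the normalizing factor $\sqrt{A_2}$ grows by a factor of at most $1+Ch^{-2}$. This gives \eqref{dom}.

If $T>\bar T$, the bound $m\le CT^*$ forces $m=p$, and so $\bar T\ge cph^{1/\ua}$. Choose $T'\ge\bar T$ in the grid. Then $m'=p$, and all $a_k$ and $a'_k$ lie in $[1-Ch^{-2},1]$. This again gives \eqref{dom}.

By \eqref{dom}, \eqref{mean} and Lemma~\ref{lem:opt}(b), every $\Sigma\in Q(\alpha,L,\varphi_v)$ satisfies
\[
\E_\Sigma S_{w'}\ge\max\{v-C/h,\ c\mu_{m'}(\Sigma)\}.
\]
Now \eqref{pow1} gives $\beta(\psi_{ad},Q_v)\le\Phi(h-v)+o(1)$. The test $\omega'+(1-\omega')\psi_{ad}$ with $\omega'=\omega-\eta(\psi_{ad})$ has level at most $\omega$ and gives the upper bound on $\beta_\omega$.

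\emph{Lower bound.} Let $K=\lfloor\ln(T^*/(T_*v^2))\rfloor$, so that $K\asymp H$. By continuity, for $j=1,\dots,K$ there is $\alpha_j\in[\ua,\oa]$ with
\[
(n^2p/v^2)^{1/(4\alpha_j+1)}=T_*e^j\le p .
\]
Let $w^j$ be the optimal weights for $(\alpha_j,\underline L,\varphi_v(\alpha_j,\underline L))$, and let $\Lambda_j$ be the likelihood ratio of the corresponding prior. All these priors are supported by $Q_v$. By \eqref{order}, $w^j$ is $m_j$-regular with $m_j\asymp T_*e^j$. Therefore, for $j\le j'$,
\[
0\le\rho_{jj'}:=\Cov_I(S_{w^j},S_{w^{j'}})\le pm_j\,\frac{B^2}{p\sqrt{m_jm_{j'}}}\le Ce^{-(j'-j)/2}.
\]
Let $t=h-h^{-1/2}$ and $g=g_t$, and put
\[
\bar\Lambda=\frac1K\sum_j\Lambda_j,\qquad \bar g=\frac1K\sum_jg(S_{w^j}).
\]
Since $v^2=O(\ln\ln p)$, Proposition~\ref{prop:lan} applies. For large $p$ we have $t\le t_0$, hence $g\le g_{t_0}$. It follows that $\E_I(\bar g-\bar\Lambda)_+\to0$.

We show that $\bar g$ concentrates. For a standard Gaussian $N$,
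\[
\E g(N)=\E\chi\big((1+v)(N+v-t)\big)=\Phi(h-v)+o(1).
\]
Also $\E g(N)\le1$ and $g\le e^{vt-v^2/2}\le e^{t^2/2}$, so $\E g(N)^2\le e^{t^2/2}\le2He^{-\sqrt h}$. For a standard Gaussian pair with correlation $\rho\ge0$, the Hermite expansion of $g$ shows that $\Cov(g(N),g(N'))\le\rho\,\E g(N)^2$. The function $g$ and its first two derivatives are bounded by $C(1+v)^2e^{vt}=p^{o(1)}$. Proposition~\ref{prop:null} therefore gives $\E_I\bar g=\Phi(h-v)+o(1)$ and
\[
\Var_I(\bar g)\le\frac{2He^{-\sqrt h}}{K^2}\sum_{j,j'}\rho_{jj'}+\eps\,p^{o(1)}\le Ce^{-\sqrt h}+o(1)\to0 .
\]
Consequently, uniformly over all tests,
\[
\beta(\psi,Q_v)\ge\E_I[(1-\psi)\bar\Lambda]\ge\E_I[(1-\psi)\bar g]-o(1)\ge(1-\eta(\psi))\,\Phi(h-v)-o(1).
\]
Both lower bounds in (a) follow.

\emph{Part (b).} The lower bounds follow from Theorem~\ref{th:main} applied to one class in the union. For the upper bounds note that $n\to\infty$. Let $w$ be the constant weight matrix, for which $\E_\Sigma S_w\asymp\mu_p(\Sigma)$.

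Fix $v\ge1$. By \eqref{order}, uniformly over $\mathcal A$,
\[
m\ge cp\,v^{-2/(4\ua+1)},\qquad n\varphi_v^2\asymp v\sqrt{m/p}\ge cv^{4\ua/(4\ua+1)} .
\]
Hence $\E_\Sigma S_w\ge v':=cv^{4\ua/(4\ua+1)}$ on $Q_v$. Proposition~\ref{prop:null} and \eqref{pow2}, with $t=v'/2$, give $\limsup\gamma(Q_v)\le2\Phi(-v'/2)$. By monotonicity, $\gamma(Q_v)\to0$ whenever $v\to\infty$.

Finally let $n/p^{2\oa}\to\infty$. By monotonicity we may assume $v\asymp1$. Then $\varphi_v^2\asymp1/n$ uniformly over $\mathcal A$, so eventually $L/\varphi_v^2\ge p^{2\alpha}\ge r(\infty)$ on $\mathcal A$. Thus $w^*=w$ for every $(\alpha,L)\in\mathcal A$, and Lemma~\ref{lem:opt}(b) and \eqref{pow2} give the upper bounds.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
(a) We have $0\le a_k\le\one(k\le m)$, so $A_2\le A_1\le pm$ and $r(T)\le m^{2\alpha}$. There are at least $m/8$ integers $k$ in $[m/4,m/2]$. For each of them $a_k\ge1-4^{-\alpha}$ and $p-k\ge p/2$. This gives the lower bounds.

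(b) Since $a_k^2=a_k(1-(k/T)^{2\alpha})$, the choice of $T$ gives $A_2/A_1=1-T^{-2\alpha}L/\varphi^2$. This also holds for $T=\infty$. Any $x$ feasible in \eqref{u} satisfies $\sum|i-j|^{2\alpha}x_{ij}\le(L/\varphi^2)\sum x_{ij}$. Using $a_k\ge1-(k/T)^{2\alpha}$, we get
\begin{equation}\label{key}
\sum_{i<j}w^*_{ij}x_{ij}\ge\frac{\sqrt{A_2}}{A_1}\sum_{i<j}x_{ij}\ge\frac{p\varphi^2\sqrt{A_2}}{A_1}.
\end{equation}
By Cauchy--Schwarz, the Euclidean norm of $x$ is at least the right-hand side. Equality holds for $x^*_{ij}=p\varphi^2a_{|i-j|}/A_1$, which is feasible because $r(T)\le L/\varphi^2$. The bound on $\E_\Sigma S_{w^*}$ is \eqref{key} with $x_{ij}=\sigma_{ij}^2$, combined with \eqref{mean} and (a).

(c) As the value of a convex program, $u$ is a convex function of $\varphi^2$. It is positive and tends to $0$ at $0$. Hence it is continuous and strictly increasing on the open interval. The order of $u$ follows from (a) and (b). If $T<\infty$, then $m^{2\alpha}\asymp\varphi^{-2}$, so $m^{4\alpha+1}\asymp n^2p/u^2$, and $m\le p$. If $T=\infty$, then $m=p$ and $p^{2\alpha}\le C\varphi^{-2}$, so $p^{4\alpha+1}\le Cn^2p/u^2$. This proves \eqref{order}.

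(d) In the first case $T\to\infty$ and $T/p\to0$, by \eqref{order}. Riemann sums give
\[
A_1\sim\frac{2\alpha}{2\alpha+1}\,pT,\qquad
\frac{L}{\varphi^2}=r(T)\sim\frac{T^{2\alpha}}{4\alpha+1},\qquad
\frac{A_2}{A_1}\to\frac{4\alpha}{4\alpha+1},
\]
and we substitute these in (b). In the second case $L/\varphi^2\ge p^{2\alpha}\ge r(\infty)$ eventually, and then $A_1=A_2=\binom p2$.
\end{proof}

In the next two proofs, $w_0=B/\sqrt{pm}$ and colons denote Wick products. For any correlation matrix $\Sigma$ and $i\ne j$, the Wick expansion of $W_{ij}^2$ under $\P_\Sigma$ gives
\begin{equation}\label{wick}
Y_{ij}=\sum_{k,l=1}^n:\!X_{ki}X_{kj}X_{li}X_{lj}\!:\;+\;2(n+1)\sigma_{ij}(W_{ij}-n\sigma_{ij})+n(n+1)\sigma_{ij}^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
By \eqref{wick}, under $H_0$ the statistic
\[
S_w=\frac1{4\nu}\sum_{i,j}\sum_{k,l}w_{ij}:\!X_{ki}X_{kj}X_{li}X_{lj}\!:
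\]
lies in the fourth chaos. By (F1), it suffices to show that its fourth cumulant is at most $C(1/p+m/(n^2p))$, since this is at most $C\eps_m^2$.

Take four copies of $S_w$. The cumulant is a sum over the connected pairings of their sixteen factors in which no pair lies within one copy. The number of such pairings is an absolute constant. A pairing identifies some of the eight row indices $k,l$ and some of the eight column indices $i,j$. Each index is identified with an index from another copy. So there are at most four row classes, and there are $q\le4$ column classes.

Regard each copy as an edge joining the classes of its two column indices. This multigraph is connected, because the pairing is. Using a spanning tree, the sum over column indices is at most $w_0^4\,p(2m)^{q-1}$. If $q\le3$, the pairing contributes at most $C\nu^{-4}n^4w_0^4pm^2\le C/p$.

If $q=4$, every column class contains exactly two indices, so the multigraph is a cycle of length four. Each row index occurs once with each column index of its copy. It is therefore identified with a row index in each of the two neighbouring copies. Thus every row class meets all four copies, and there are at most two row classes. The contribution is at most $C\nu^{-4}n^2w_0^4pm^3\le Cm/(n^2p)$.
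\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
By \eqref{wick}, $\mathcal R=\mathcal R_2+\mathcal R_4$, with orthogonal components in the second and fourth chaos of $Z$. Cut $\{1,\dots,p\}$ into consecutive blocks of length $m$, the last one possibly shorter. With respect to this partition, $w$ is block tridiagonal.

\emph{Second chaos.} Let $M=[w_{ij}\sigma_{ij}]$. Then
\[
\mathcal R_2=\frac{n+1}{2\nu}\sum_k\big(X_k^\top MX_k-\tr M\Sigma\big),\qquad
\E\mathcal R_2^2=(n+1)\tr(M\Sigma M\Sigma).
\]
We have $\|M\|_F\le w_0\|\Delta\|_F$. The matrix $M$ is block tridiagonal, and each of its blocks has Frobenius norm at most $w_0\sqrt\zeta$. Hence $\|M\|\le3w_0\sqrt\zeta$, and
\begin{equation}\label{R2}
\E\mathcal R_2^2\le(n+1)\big(\|M\|_F+\|M\|\,\|\Delta\|_F\big)^2\le Cn\,w_0^2\|\Delta\|_F^2(1+\zeta).
\end{equation}

\emph{Fourth chaos.} Let $R=\Sigma^{1/2}$ have columns $R_i$, and put $\mathsf T_R=\sum_{i,j}w_{ij}\,R_i\otimes R_j\otimes R_i\otimes R_j$. Up to a reordering of tensor factors, $\mathcal R_4$ is the multiple Wiener integral of
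\[
\frac1{4\nu}\Big(\sum_{k,l}e_k\otimes e_k\otimes e_l\otimes e_l\Big)\otimes(\mathsf T_R-\mathsf T_I),
\]
where $(e_k)$ is the canonical basis of $\R^n$. Symmetrization does not increase the norm, so
\[
\E\mathcal R_4^2\le\frac{24n^2}{16\nu^2}\|\mathsf T_R-\mathsf T_I\|^2\le3\|\mathsf T_R-\mathsf T_I\|^2 .
\]
The entries of the matrix $w^2$ lie in $[0,2mw_0^2]$. Writing $\sigma_{ii'}^2=\one(i=i')+\Delta_{ii'}^2$, we get
\[
\|\mathsf T_R\|^2=\sum w_{ij}w_{i'j'}\sigma_{ii'}^2\sigma_{jj'}^2
\le\|w\|_F^2+4mw_0^2\|\Delta\|_F^2+\sum_{i,i'}\Delta_{ii'}^2\sum_{j,j'}w_{ij}w_{i'j'}\sigma_{jj'}^2 .
\]
In the last inner sum, $(j,j')$ ranges over at most nine blocks $\Sigma_{ab}$ of $\Sigma$. If $P_a$ denotes the coordinate projection onto block $a$, then
\[
\|\Sigma_{ab}\|_F^2=\tr(RP_aR\cdot RP_bR)\le\|\Sigma_{aa}\|_F\|\Sigma_{bb}\|_F\le m+\zeta .
\]
So the last term is at most $9w_0^2\|\Delta\|_F^2(m+\zeta)$.

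Next, all the terms of $\langle\mathsf T_R,\mathsf T_I\rangle=\sum w_{ij}w_{i'j'}R_{ii'}^2R_{jj'}^2$ are nonnegative, and $R_{ii}^2\le1$. Keeping those with $i=i'$ and $j=j'$ gives
\[
\langle\mathsf T_R,\mathsf T_I\rangle\ge\sum_{i,j}w_{ij}^2R_{ii}^2R_{jj}^2\ge\|w\|_F^2-4mw_0^2\sum_i(1-R_{ii}^2).
\]
Since $R^2$ has unit diagonal and $|\sqrt x-1|\le|x-1|$ for $x\ge0$,
\[
\sum_i(1-R_{ii}^2)=\sum_{i\ne j}R_{ij}^2\le\|R-I\|_F^2\le\|\Delta\|_F^2 .
\]
As $\|\mathsf T_I\|^2=\|w\|_F^2$, we obtain $\E\mathcal R_4^2\le Cw_0^2\|\Delta\|_F^2(m+\zeta)$. Together with \eqref{R2}, this yields
\[
\E\mathcal R^2\le C\,\frac{\|\Delta\|_F^2}{pm}\,(n+m+n\zeta)
=C\mu_m(\Sigma)\Big(\frac1{\sqrt{pm}}+\frac1n\sqrt{\frac mp}+\frac\zeta{\sqrt{pm}}\Big).\qedhere
\]
\end{proof}

The next lemma compares a band matrix with a small Wigner matrix, an idea taken from Bandeira and van Handel \cite{BvH}.

\begin{lemma}\label{lem:walk}
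Let $\xi,\xi'$ be independent and uniform on $\{-1,1\}^d$. There is an absolute constant $C_0$ such that, for all $k\ge1$,
\[
\E\tr\Delta_\xi^{2k}\le p\,\big(C_0s^2(m+k)\big)^k,\qquad
\E\tr(\Delta_\xi\Delta_{\xi'})^k\le pC_0^ks^{2k}(m+k)^{k-1}.
\]
Moreover $\E\tr(\Delta_\xi\Delta_{\xi'})^2=2\sum_{i<j}s_{ij}^4$.
\end{lemma}

\begin{proof}
Expand the traces as sums over closed walks of length $2k$ without loops. A walk contributes only if it crosses every edge an even number of times. It then visits $q\le k+1$ vertices and contributes at most $s^{2k}$. Let $N_{k,q}$ be the number of such walks with $q$ vertices, up to relabelling of the vertices. For the $2k\times2k$ sign matrix $U$ of (F5),
\[
N_{k,q}\,k^q\le N_{k,q}\,\frac{(2k)!}{(2k-q)!}\le\E\tr U^{2k}\le2k\,\E\|U\|^{2k}\le2k(Ck)^k .
\]
Hence $N_{k,q}\le C^kk^{k+1-q}$. Each of these walks has at most $p(2m)^{q-1}$ labellings by $\{1,\dots,p\}$ with steps of length at most $m$. Summing over $q\le k+1$ gives the first bound.

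In the second trace the steps alternate between $\xi$ and $\xi'$. If $q=k+1$, the walk covers a tree and crosses each edge exactly twice. An edge ending at a leaf is crossed at two cyclically consecutive steps, once with $\xi$ and once with $\xi'$, so the expectation vanishes. Thus only $q\le k$ contributes. The second bound follows from
\[
\sum_{q=1}^k(2m)^{q-1}k^{k+1-q}\le k(2m+k)^{k-1}.
\]
For $k=2$, the only contributing walks are $i\to j\to i\to j\to i$, which gives the last identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
By \eqref{delta}, $\delta\le1/2$ if $c_0$ is small. Let $\xi,\xi'$ be as in Lemma~\ref{lem:walk}. That lemma gives
\[
\E\|\Delta_\xi\|^{2\ell}\le p(\delta^2/9)^\ell\le\delta^{2\ell}(np)^{-19}.
\]
Therefore $\E\|\Delta_\xi\|^{2k}\le\delta^{2k}$ for $k\le\ell$, and $\P(\|\Delta_\xi\|>\delta)\le(np)^{-19}$. In particular $\pi$ is well defined. Consider the convex set and the event
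\[
\mathcal K=\{x\in[-1,1]^d:\|\Delta_x\|\le\delta\},\qquad \Omega=\{\xi\in\mathcal K,\ \xi'\in\mathcal K\}.
\]
We have $\P(\Omega^c)\le2(np)^{-19}$.

On $\Omega$, a Gaussian integration shows that the product of the likelihood ratios of $I+\Delta_\xi$ and $I+\Delta_{\xi'}$ has $\P_I$-expectation $\det(I-\Delta_\xi\Delta_{\xi'})^{-n/2}$. Expanding the logarithm of the determinant, we get
\begin{equation}\label{chi}
\E_I\Lambda^2=\frac{\E\big[e^{F_1+F(\xi,\xi')}\one_\Omega\big]}{\P(\Omega)},\qquad
F_1=n\sum_{i<j}s_{ij}^2\xi_{ij}\xi'_{ij},\qquad
F(x,x')=\frac n2\sum_{k\ge2}\frac{\tr(\Delta_x\Delta_{x'})^k}k .
\end{equation}
Since $\sum_{i<j}s_{ij}^4=v^2/\nu^2$ and $\cosh y\le e^{y^2/2}$, we have for all $a>0$
\begin{equation}\label{F1}
\E e^{aF_1}\le\exp\Big(a^2v^2\frac n{n+1}\Big).
\end{equation}

\emph{Step 1: a convex extension of $F$.} For all $y\in\R^d$ we have $\|\Delta_y\|_F\le\sqrt2\,s|y|$, and $|x|\le\sqrt{pm}$ on $\mathcal K$. Differentiate $\tr(\Delta_x\Delta_{x'})^k$ in a unit direction at a point of $\mathcal K^2$. In each resulting term, bound two factors in Frobenius norm, including the differentiated ones, and the others in operator norm. The first derivative is then at most $2k\cdot2s^2\sqrt{pm}\,\delta^{2k-2}$ in absolute value, and the second at most $4k^2\cdot2s^2\delta^{2k-2}$. Summing over $k\ge2$ and using \eqref{delta}, we find on $\mathcal K^2$
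\[
|\nabla F|\le Cv\delta^2,\qquad \|\nabla^2F\|\le D:=Cns^2\delta^2 .
\]
The function
\[
\bar F(x,x')=F(x,x')+\tfrac D2\big(|x|^2+|x'|^2-2d\big)
\]
is therefore convex on $\mathcal K^2$, and it equals $F$ at sign vectors. Its gradient is bounded by $Cv\delta^2+D\sqrt{2pm}\le\Gamma:=C'v\delta^2$. Let $\widetilde F$ be the supremum of the tangent affine functions of $\bar F$ at the points of $\mathcal K^2$. Then $\widetilde F$ is convex and $\Gamma$-Lipschitz on $\R^{2d}$, and $\widetilde F(\xi,\xi')=F(\xi,\xi')$ on $\Omega$.

\emph{Step 2: the mean of $\widetilde F$.} For $k\le\ell$, Cauchy--Schwarz and independence give
\[
\E\big[|\tr(\Delta_\xi\Delta_{\xi'})^k|\,\one_{\Omega^c}\big]\le p\,\E\|\Delta_\xi\|^{2k}\,\P(\Omega^c)^{1/2}\le p\,\delta^{2k}\,\P(\Omega^c)^{1/2}.
\]
On $\Omega$, the terms of $F$ with $k>\ell$ sum to at most $np\,4^{-\ell}$ in absolute value. Hence
\[
\E[F\one_\Omega]\le\frac n2\sum_{k=2}^\ell\frac1k\,\E\tr(\Delta_\xi\Delta_{\xi'})^k+C(np)^{-8}.
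\]
By Lemma~\ref{lem:walk}, the term $k=2$ equals $\frac n2\sum_{i<j}s_{ij}^4=v^2/(n+1)$. For $3\le k\le\ell$, the same lemma and $m+k\le2mk$ give
\[
\E\tr(\Delta_\xi\Delta_{\xi'})^k\le Ck\,pms^4\delta^{2k-4}.
\]
These terms therefore contribute at most $Cnpms^4\delta^2\le Cv^2\delta^2$. By the variance bound in (F4), $\P(\Omega)\,\E\widetilde F\le\E[F\one_\Omega]+C\Gamma$. Using \eqref{delta}, we conclude that
\begin{equation}\label{EF}
\E\widetilde F\le\frac{v^2}{n+1}+C(1+v)^3\eps_m .
\end{equation}

\emph{Step 3: conclusion.} Apply H\"older's inequality with exponents $a=(1-\delta^2)^{-1}$ and $b=\delta^{-2}$. By \eqref{F1}, (F4) and \eqref{EF},
\[
\E\big[e^{F_1+F}\one_\Omega\big]\le\big(\E e^{aF_1}\big)^{1/a}\big(\E e^{b\widetilde F}\big)^{1/b}
\le\exp\Big(\frac{av^2n}{n+1}+\E\widetilde F+Cb\Gamma^2\Big)
\le\exp\big(v^2+C(1+v)^3\eps_m\big).
\]
With \eqref{chi}, this proves the proposition.
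\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lan}]
Write $g=g_{t_0}$. Since $t_0^2=o(\ln(1/\eps))$, the function $g$ and its first two derivatives are bounded by $C(1+v)^2e^{vt_0}=\eps^{-o(1)}$.

For every $\xi$ in the support of $\pi$, the matrix $\Sigma=I+\Delta_\xi$ satisfies
\[
\E_\Sigma S_w=v,\qquad
\mu_m(\Sigma)\le2ns^2\sqrt{pm}\le Cv,\qquad
\frac\zeta{\sqrt{pm}}\le\frac{4m^2s^2}{\sqrt{pm}}\le Cv\eps .
\]
So $\E\mathcal R^2\le C(1+v)^2\eps$ in Proposition~\ref{prop:couple}. Together with Proposition~\ref{prop:null}, this gives
\[
\E_I[\Lambda\,g(S_w)]=\int\E_{I+\Delta_\xi}\,g(S_w)\,d\pi(\xi)=\E g(N+v)+o(1)=\E[G(N)g(N)]+o(1).
\]
Proposition~\ref{prop:null} also gives $\E_Ig(S_w)^2=\E g(N)^2+o(1)$. Proposition~\ref{prop:second} gives $\E_I\Lambda^2\le e^{v^2}+o(1)=\E G(N)^2+o(1)$. Expanding the square, we obtain
\[
\E_I\big(\Lambda-g(S_w)\big)^2\le\E\big(G(N)-g(N)\big)^2+o(1)\le e^{v^2}\Phi(2v+1-t_0)+o(1).
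\]
This tends to zero because $t_0/(1+v)\to\infty$.
\end{proof}

\end{document}
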